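\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\src}{\mathbf{s}}
\newcommand{\rng}{\mathbf{r}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\lcm}{lcm}
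\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Fix}{Fix}
\renewcommand{\hat}{\widehat}

\title[The singular ideal of Katsura algebras]{The singular ideal of Katsura algebras and the complexity of simplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the singular ideal of the $C^*$-algebra and of the Steinberg algebras of every self-similar bundle of cyclic groups on a countable graph. It is generated by explicit products of cyclotomic polynomials which do not depend on the field. This extends the results of Aakre and Szak\'acs on the singular ideal and the simplicity of Katsura algebras, and of their faithful quotients, from finite to arbitrary countable matrices. For finite matrices, we show that simplicity of a Katsura algebra is decidable in polynomial time, while simplicity of its faithful quotient is $\Pi_2^p$-complete. The previous bound for both problems was polynomial space.
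\end{abstract}

\maketitle

\section{Introduction}

Katsura \cite{Kat} associated a $C^*$-algebra $\mathcal O_{A,B}$ to each suitable pair of finite or countably infinite integer matrices, in order to model the Kirchberg algebras in the UCT class. Infinite matrices are needed for this purpose, since finite ones only give unital algebras with finitely generated $K$-theory. Through the work of Exel and Pardo \cite{EP}, $\mathcal O_{A,B}$ is now understood as the algebra of a self-similar action of a bundle of infinite cyclic groups, the \emph{KEP-groupoid} of $(A,B)$. Dividing by the kernel of the action gives the \emph{faithful KEP-groupoid} of Hume and Whittaker \cite{HW}.

The ample groupoids of these actions need not be Hausdorff, so their algebras may have a non-zero \emph{singular ideal}, which obstructs simplicity \cite{CEPSS}. For finite matrices, Aakre and Szak\'acs determined when this ideal vanishes, both for KEP-groupoids \cite[Thm.~5.7]{AS} and for faithful KEP-groupoids \cite[Thm.~6.14]{AS}. They deduced simplicity criteria and placed the corresponding decision problems in polynomial space. Their arguments differ in the two cases, and both use the finiteness of the graph.

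Our main result, Theorem~\ref{thm:main}, computes the singular ideal itself. It applies to every self-similar bundle of cyclic groups on every countable graph: the action may be faithful or not, and sources and infinite receivers are allowed. It gives a single list of generators, with integer coefficients, for the singular ideal of the $C^*$-algebra and of the Steinberg algebra over each field, and it says which generators are non-zero. Theorem~\ref{thm:simple} derives a simplicity criterion in the same generality. Specializing, we extend the two theorems of Aakre and Szak\'acs to countable matrices in Theorems~\ref{thm:KEP} and~\ref{thm:faithful}.

We then determine how hard these criteria are to check. For Katsura algebras, simplicity and the vanishing of the singular ideal are decidable in polynomial time, and simplicity is NL-complete when the entries are written in unary (Theorem~\ref{thm:P}). For faithful KEP-groupoids, both problems are complete for the class $\Pi_2^p$ at the second level of the polynomial hierarchy, in either encoding (Theorem~\ref{thm:Pi2}). In particular, they have no polynomial-time algorithm unless $\mathrm P=\mathrm{NP}$. We also find that the test for free orbits in \cite[Prop.~6.18]{AS} needs a correction, see Example~\ref{ex:nonsimple}.

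Several earlier results are close to ours. Hume \cite{H1,H2} gave abstract criteria for the vanishing of the singular ideal of an \'etale groupoid; those of \cite{H2} cover all groupoids with amenable isotropy. The special role of abelian groups with at most one subgroup of each prime order already appears in \cite{H1}. Dense subalgebras of the singular ideal are studied in \cite{GH}, and \cite[Thm.~3.3]{AS} uses that work to show that the $C^*$-algebraic and complex algebraic singular ideals vanish together for bundles of abelian groups. Our proof does not rely on these results. Katsura \cite[Section~5]{Kat4} gave minimality criteria for topological graphs with circle fibres in terms of the unboundedness of certain integers attached to paths, which correspond to our orbit sizes. The $C^*$-algebraic half of Corollary~\ref{cor:KEPsimple} is closely related to those criteria, but they do not address singular ideals, Steinberg algebras or faithful quotients. The description of the ideal structure of Exel--Pardo algebras in \cite{CN} assumes pseudo-freeness, under which the singular ideal is zero.

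Section~2 fixes notation and recalls what we use from the literature. Section~3 computes the singular ideal, and Section~4 treats simplicity. Sections~5 and~6 apply these results to KEP-groupoids and to their faithful quotients. The complexity analysis is in Section~7, and Section~8 contains examples.

\section{Preliminaries}

\subsection{Graphs and self-similar bundles}

We write $\NN$ for the positive integers. Let $E=(E^0,E^1,\rng,\src)$ be a non-empty countable directed graph. Paths $p=e_1e_2\ldots$ satisfy $\src(e_i)=\rng(e_{i+1})$. The sets of finite and of infinite paths are $E^*$ and $E^\omega$, and vertices are paths of length $0$. We write $vE^1$, $vE^*$ and $vE^\omega$ for the edges and paths with range $v$. A vertex $v$ is a \emph{source} if $vE^1$ is empty, an \emph{infinite receiver} if $vE^1$ is infinite, and \emph{regular} otherwise.

The boundary $\partial E$ consists of the infinite paths and the finite paths $p$ for which $\src(p)$ is not regular. The \emph{cone} $Z(p)$ is the set of boundary paths with prefix $p$. The sets $Z(p)\setminus\bigcup_{e\in F}Z(pe)$, for finite $F\subseteq \src(p)E^1$, form a basis of compact open sets. Cones are non-empty, and every non-empty open set contains a cone.

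A \emph{self-similar bundle of cyclic groups} $(G,E)$ consists of the following data. For each vertex $v$ there is a finite or infinite cyclic group $G_v=\langle g_v\rangle$, whose identity we denote by $v$. It acts on $vE^1$ preserving sources, and there are \emph{sections} $g|_e\in G_{\src(e)}$ satisfying $(gh)|_e=g|_{h(e)}h|_e$. These extend to paths by $g(ep)=g(e)g|_e(p)$ and $g|_{ep}=(g|_e)|_p$.

For $p\in vE^*$, the map $g\mapsto g|_p$ is a homomorphism from the stabilizer $\Stab(p)\le G_v$ to $G_{\src(p)}$. We denote its kernel by $\Fix(p)$. Then
\begin{equation}\label{eq:chain}
\Fix(p)\le \Fix(pq)\le\Stab(pq)\le\Stab(p).
\end{equation}
For $x\in Z(v)$, let $\Fix(x)$ be the union of the groups $\Fix(p)$ over the finite prefixes $p$ of $x$. We put
\[
d(p)=[G_v:\Stab(p)],\qquad n(p)=[G_v:\Fix(p)],\qquad n(x)=[G_v:\Fix(x)].
\]
Thus $d(p)$ is the size of the orbit of $p$. These numbers lie in $\NN\cup\{\infty\}$, and we agree that every element of this set divides $\infty$. For subgroups $H,H'$ of a cyclic group, $H\le H'$ holds exactly when the index of $H'$ divides that of $H$.

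\subsection{The ample groupoid and its algebras}

The inverse semigroup of $(G,E)$ consists of $0$ and the elements $pgq^*$ with $\src(p)=\src(q)$ and $g\in G_{\src(p)}$. Products are computed from $e^*e=\src(e)$, $e^*e'=0$ for $e\ne e'$, and $ge=g(e)g|_e$. The element $pgq^*$ acts on $\partial E$ by $qx\mapsto pg(x)$. Let $\G=\G_{(G,E)}$ be the groupoid of germs $[\sigma,x]$ of this inverse semigroup action, see \cite{EP,KMu}. For $g,h\in G_v$ and $x\in Z(v)$ we have
\begin{equation}\label{eq:germ}
[g,x]=[h,x]\iff h^{-1}g\in\Fix(x).
\end{equation}

Let $K$ be a field. The germs of a semigroup element $\sigma$ form a compact open bisection, and we write $\sigma$ also for its indicator function. These functions span the Steinberg algebra $K\G$. Elements of $C^*_r(\G)$ are also functions on $\G$, and the $C^*$-norm dominates the supremum norm. The continuous cocycle $[pgq^*,x]\mapsto |p|-|q|$ gives a $\ZZ$-grading of $K\G$ and a gauge action of $\TT$ on $C^*_r(\G)$.

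A function on $\G$ is \emph{singular} if the set where it is non-zero has empty interior. The singular elements form an ideal $J_K$ of $K\G$ and a closed ideal $J$ of $C_r^*(\G)$. Taking a homogeneous component, or applying the gauge action, does not enlarge the set where a function is non-zero. Hence $J_K$ is graded and $J$ is gauge invariant.

A set $H\subseteq E^0$ is \emph{hereditary} if $\rng(e)\in H$ implies $\src(e)\in H$. It is \emph{saturated} if it contains every regular $v$ with $\src(vE^1)\subseteq H$. Consider the following conditions.
\begin{itemize}
\item[(Min)] The only hereditary saturated sets are $\emptyset$ and $E^0$.
\item[(Cyc)] Every cycle has an entrance.
\item[(Evr)] If $g\in G_v$ fixes all of $vE^*$, then $g\in\Fix(p)$ for some $p\in vE^*$.
\end{itemize}
The groupoid $\G$ is amenable \cite[Thm.~2.18]{MS}. It is minimal exactly when (Min) holds, and topologically free exactly when (Cyc) and (Evr) hold \cite[Props.~6.24 and~6.32]{KMu}. The simplicity theorems of \cite{SS,KMe}, in the form recalled in \cite[Thm.~2.1]{AS}, together with \cite[Thm.~9.35]{KMu}, therefore give the following.

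\begin{Theorem}\label{thm:known}
The algebra $K\G$ is simple if and only if \textup{(Min)}, \textup{(Cyc)} and \textup{(Evr)} hold and $J_K=0$. The same is true of $C_r^*(\G)$, with $J$ in place of $J_K$. If $C^*_r(\G)$ is simple and each $vE^*$ contains a path whose source lies on a cycle, then $C^*_r(\G)$ is purely infinite.
\end{Theorem}

\subsection{Katsura algebras}

A \emph{Katsura pair} $(A,B)$ consists of two integer matrices indexed by a countable set, such that $A_{u,v}\ge0$, and $B_{u,v}=0$ whenever $A_{u,v}=0$. The graph $E_A$ has edges $e_{u,v,i}$ with range $u$ and source $v$, for $0\le i<A_{u,v}$. The KEP-groupoid $(\hat G_B,E_A)$ has an infinite cyclic group at each vertex, and
\[
g_u^k(e_{u,v,i})=e_{u,v,j},\qquad g_u^k|_{e_{u,v,i}}=g_v^{l},\qquad\text{where } kB_{u,v}+i=lA_{u,v}+j .
\]
Its quotient by the kernel of the action on $E_A^*$ is the faithful KEP-groupoid $(G_B,E_A)$. Katsura assumes that $A$ is row-finite with no zero rows, that is, that all vertices are regular. In that case $C^*_r(\G_{(\hat G_B,E_A)})\cong\mathcal O_{A,B}$, see \cite{EP} and, for infinite matrices, \cite{NO,KMu}. We only make this assumption where it is stated.

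Put $\rho(e_{u,v,i})=B_{u,v}/A_{u,v}$ and extend $\rho$ multiplicatively to paths, with $\rho(v)=1$. A finite or infinite path is a \emph{zero path} if it has an edge with $\rho(e)=0$, and a \emph{non-zero path} otherwise. We write $\den$ for the denominator of a rational number in lowest terms, with $\den(0)=1$. The next lemma follows by induction on $|p|$.

\begin{Lemma}[{\cite[Lemma~18.4]{EP}, \cite[Lemma~4.5]{AS}}]\label{lem:fixed}
The element $g_v^k$ fixes $p\in vE_A^*$ if and only if $k\rho(q)\in\ZZ$ for all prefixes $q$ of $p$. In that case $g_v^k|_p=g_{\src(p)}^{k\rho(p)}$.
\end{Lemma}

Consequently, for both $\hat G_B$ and $G_B$,
\begin{equation}\label{eq:d}
d(p)=\lcm\{\den\rho(q): q\text{ is a prefix of }p\}.
\end{equation}
The order of $(G_B)_v$ is $M_v=\lcm\{\den\rho(p):p\in vE_A^*\}$, which is $\infty$ if these denominators are unbounded.

\section{Generators of the singular ideal}

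In this section $(G,E)$ is any self-similar bundle of cyclic groups. We call a pair $(v,F)$ \emph{admissible} if $v\in E^0$ and $F$ is a finite $G_v$-invariant subset of $vE^1$. For such a pair put
\[
U_{v,F}=Z(v)\setminus\bigcup_{e\in F}Z(e),\qquad P_{v,F}=v-\sum_{e\in F}ee^*,\qquad E^*_{v,F}=\{p\in E^*:Z(p)\subseteq U_{v,F}\}.
\]
The idempotent $P_{v,F}$ is the indicator function of $U_{v,F}$, and it commutes with $G_v$. Note that $P_{v,\emptyset}=v$ and $E^*_{v,\emptyset}=vE^*$.

We treat the two kinds of algebra together. In the \emph{algebraic case} we work in $K\G$ and put $\cR=K[t,t^{-1}]$. In the \emph{$C^*$-case} we work in $C^*_r(\G)$, put $\cR=C(\TT)$ with coordinate function $t$, and take all ideals and spans to be closed. In both cases $f(g_v)$ is defined for $f\in\cR$, as $g_v$ is invertible (respectively unitary) in the corner at $v$. The elements $f(g_v)$ make up the span of $G_v$.

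\subsection{Reduction to a single vertex}

For finite graphs, a non-zero algebraic singular ideal is known to meet the span of $G$ \cite[Cor.~6.4]{Aa}, and the passage to degree $0$ in the $C^*$-case is used in \cite{GNSV}. We need a statement about generation. Its proof follows the usual pattern of gauge-invariant uniqueness theorems.

\begin{Proposition}\label{prop:reduction}
In both cases, the singular ideal is generated by its elements of the form $f(g_v)P_{v,F}$, where $f\in\cR$ and $(v,F)$ is admissible.
\end{Proposition}

\begin{proof}
Let $I$ be the ideal generated by these singular elements. The singular ideal is generated by its elements of degree $0$. Indeed, in the algebraic case, an element $a$ of degree $k>0$ is a finite sum of terms $p(p^*a)$ with $|p|=k$, and negative degrees are symmetric. In the $C^*$-case, $J$ is the span of its homogeneous elements, and each such element $a$ lies in the ideal generated by $a^*a$.

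Let $\Lambda$ be a subgraph with finitely many vertices whose edge set is a finite union of $G$-orbits. For $m\ge0$, let $\cM_m$ be the span of the elements $pgq^*$ with $p,q\in\Lambda^*$ and $|p|=|q|\le m$. This is a subalgebra. As $\Lambda$ and $m$ vary, these subalgebras form a directed family whose union is the degree $0$ part (in the $C^*$-case, is dense in it). An ideal in an inductive limit of $C^*$-algebras is the closure of its intersections with the terms. So in both cases it suffices to prove that each singular $a\in\cM_m$ lies in $I$. We fix $\Lambda$ and use induction on $m$.

If $m=0$, then $a=\sum_{v\in\Lambda^0}f_v(g_v)$, and each $f_v(g_v)=va$ is singular. Hence $a\in I$.

Let $m\ge1$, and let $\cN$ be the ideal of $\cM_m$ spanned by the elements $pgq^*$ with $1\le|p|\le m$. Then $\cM_m=\cM_0+\cN$; in the $C^*$-case, recall that the sum of a $C^*$-subalgebra and an ideal is closed. Write
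\[
a=\sum_{v\in\Lambda^0}f_v(g_v)+b,\qquad b\in\cN .
\]

Suppose first that $v\Lambda^1$ is infinite. It then contains an infinite orbit, consisting of distinct edges $e_k=g_v^k(e)$ for $k\in\ZZ$. Let $c_j$ be the $j$th Laurent or Fourier coefficient of $f_v$, and put $h=g_v^j|_{e_k}$. Then
\[
e_{j+k}^*\,a\,e_k=c_jh+e_{j+k}^*\,b\,e_k .
\]
The left side is singular, so it vanishes at some point of the non-empty open set of germs of $h$. In the algebraic case $be_k=0$ for large $k$, so $c_j=0$. In the $C^*$-case we get $|c_j|\le\|be_k\|$, and $\|be_k\|\to0$ as $k\to\infty$. Thus $f_v=0$ in both cases.

Suppose next that $F=v\Lambda^1$ is finite. Since $P_{v,F}\cN=0$, the element $f_v(g_v)P_{v,F}=P_{v,F}a$ is singular, so it lies in $I$. It differs from $f_v(g_v)$ by an element of $\cN$.

After subtracting finitely many elements of $I$, we may therefore assume that $a\in\cN$. Consider the sums
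\[
\sum_{e,e'\in X}e\,(e^*ae')\,e'^*
\]
for finite $X\subseteq\Lambda^1$. As $X$ increases, they are eventually equal to $a$ in the algebraic case, and converge to $a$ in the $C^*$-case. Each $e^*ae'$ is a singular element of $\cM_{m-1}$, so it lies in $I$ by induction. Hence $a\in I$.
\end{proof}

\subsection{Settled paths}

For $n\in\NN$, let $I_n$ be the ideal of $\cR$ generated by $t^n-1$, and let $I_\infty=0$.

\begin{Lemma}\label{lem:values}
The function $f(g_v)P_{v,F}$ is zero outside the set of germs $[g_v^k,x]$ with $x\in U_{v,F}$. Its value at such a germ depends only on $f$, $k$ and $n(x)$. For $x\in U_{v,F}$, it is zero at all germs with source $x$ if and only if $f\in I_{n(x)}$.
\end{Lemma}

\begin{proof}
Let $f=\sum_j c_jt^j$ be a Laurent polynomial. By \eqref{eq:germ}, the value at $[g_v^k,x]$ is the sum of the $c_j$ with $j\equiv k \pmod{n(x)}$, where congruence modulo $\infty$ means equality. This proves the algebraic case.

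Let $\mu_n$ be the group of complex $n$th roots of unity, and let $\mu_\infty=\TT$. Over $\CC$, the sum above equals $\int_{\mu_{n(x)}}f(z)z^{-k}\,dz$ for normalized Haar measure. This formula extends to $f\in C(\TT)$ by continuity. The integrals vanish for all $k$ exactly when $f$ vanishes on $\mu_{n(x)}$, that is, when $f\in I_{n(x)}$.
\end{proof}

\begin{Definition}
A finite path $p$ is \emph{settled} if $\Fix(pq)=\Fix(p)$ for all $q\in\src(p)E^*$. For an admissible pair $(v,F)$, let $D_{v,F}$ be the set of positive integers which divide $n(p)$ for some settled $p\in E^*_{v,F}$. Put
\[
\Psi_{v,F}=\begin{cases}\prod_{j\in D_{v,F}}\Phi_j&\text{if $D_{v,F}$ is finite,}\\ 0&\text{otherwise,}\end{cases}
\]
where $\Phi_j\in\ZZ[t]$ is the $j$th cyclotomic polynomial.
\end{Definition}

Subgroups of $G_v$ satisfy the ascending chain condition, so by \eqref{eq:chain} every finite path extends to a settled one. If $p$ is settled, then $n(x)=n(p)$ for all $x\in Z(p)$.

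\begin{Lemma}\label{lem:cyclotomic}
The intersection of the ideals $I_{n(p)}$, over all settled $p\in E^*_{v,F}$, is generated by $\Psi_{v,F}$. If $D_{v,F}$ is finite and $n\in\NN\cup\{\infty\}$, then $\Psi_{v,F}\in I_n$ if and only if $n\in D_{v,F}$.
\end{Lemma}

\begin{proof}
Write $D=D_{v,F}$ and $\Psi=\Psi_{v,F}$. If $D$ is infinite, then some $n(p)$ is $\infty$ or the $n(p)$ are unbounded, and the intersection is $0$. In the $C^*$-case this holds because the union of the $\mu_{n(p)}$ is dense in $\TT$.

Let $D$ be finite. Then $\Psi\neq0$, so $\Psi\notin I_\infty$. In characteristic $0$, the roots of $\Psi$ are simple, and they are the roots of unity whose order is in $D$. This gives both claims in characteristic $0$ and in the $C^*$-case.

Suppose that $K$ has characteristic $\ell>0$, and let $\zeta$ be a root of unity of order $j$ in an algebraic closure. Its multiplicity in $t^n-1$ is $0$ if $j\nmid n$, and otherwise is the largest power of $\ell$ dividing $n$. It is a root of $\Phi_i$ only when $i$ has the form $j\ell^a$. The set $D$ is closed under divisors. So the multiplicity of $\zeta$ in $\Psi$ is $0$ if $j\notin D$, and otherwise equals its multiplicity $\ell^a$ in $t^{j\ell^a}-1$, where $a$ is maximal with $j\ell^a\in D$. Comparing multiplicities shows that $\Psi$ is the least common multiple of the polynomials $t^{n(p)}-1$. Finally, if $n=j\ell^b$ with $\ell\nmid j$ and $t^n-1$ divides $\Psi$, then a root of order $j$ shows that $n\in D$. The converse is clear.
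\end{proof}

We can now prove the main theorem.

\begin{Theorem}\label{thm:main}
Let $(G,E)$ be a self-similar bundle of cyclic groups on a countable graph, and let $K$ be a field.
\begin{enumerate}
\item The elements $\Psi_{v,F}(g_v)P_{v,F}$, for admissible $(v,F)$, generate $J_K$ as an ideal of $K\G$ and $J$ as a closed ideal of $C^*_r(\G)$. Pairs with $F\ne\emptyset$ are only needed when $v$ is an infinite receiver.
\item In either algebra, $\Psi_{v,F}(g_v)P_{v,F}\neq0$ if and only if $D_{v,F}$ is finite and $n(x)\notin D_{v,F}$ for some $x\in U_{v,F}$.
\end{enumerate}
In particular, $J_\CC$ is dense in $J$, and $J_K=0$ if and only if $J=0$.
\end{Theorem}

\begin{proof}
We claim that $a=f(g_v)P_{v,F}$ is singular if and only if $f\in I_{n(p)}$ for all settled $p\in E^*_{v,F}$. If $f\notin I_{n(p)}$ for such a path, then by Lemma~\ref{lem:values} there is $k$ such that $a$ is a non-zero constant on the open set $\{[g_v^k,x]:x\in Z(p)\}$. So $a$ is not singular.

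Conversely, suppose that $a$ is non-zero on a non-empty open set $W$. The source map of $\G$ is open, so the sources of $W$ form a non-empty open subset of $U_{v,F}$. This subset contains a cone, and hence a cone $Z(p)$ with $p$ settled. Lemma~\ref{lem:values} gives $f\notin I_{n(p)}$, which proves the claim.

By Lemma~\ref{lem:cyclotomic}, $a$ is therefore singular exactly when $f$ lies in the ideal generated by $\Psi_{v,F}$. Proposition~\ref{prop:reduction} now gives the first sentence of (1).

If $v$ is a source, then $F=\emptyset$. If $v$ is regular and $a=f(g_v)P_{v,F}$ is singular, then $a=\sum_{e,e'\in vE^1}e(e^*ae')e'^*$. Each non-zero $e^*ae'$ is a singular element in the span of some $G_w$, so it lies in the ideal generated by $\Psi_{w,\emptyset}(g_w)$. This proves the second sentence.

Part (2) follows from Lemma~\ref{lem:values} and the second assertion of Lemma~\ref{lem:cyclotomic}.
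\end{proof}

\section{Simplicity}

Topological freeness and the vanishing of the singular ideal can be combined into one condition on orbit sizes. Let $O_{v,F}$ be the set of positive integers which divide $d(p)$ for some $p\in E^*_{v,F}$. Consider the following condition.
\begin{itemize}
\item[(Orb)] For every admissible $(v,F)$ with $O_{v,F}$ finite, we have $n(x)\in O_{v,F}$ for all $x\in U_{v,F}$.
\end{itemize}

\begin{Lemma}\label{lem:orb}
If \textup{(Evr)} holds, then $O_{v,F}$ is finite if and only if $D_{v,F}$ is finite, and in that case the two sets are equal. Moreover, \textup{(Orb)} holds if and only if \textup{(Evr)} holds and $J=0$.
\end{Lemma}

\begin{proof}
By \eqref{eq:chain}, $d(p)$ divides $n(pq)$ for every extension $pq$. Taking $pq$ settled shows that $O_{v,F}\subseteq D_{v,F}$ always holds.

Assume (Evr), let $p\in E^*_{v,F}$ be settled, and let $g\in G_v\setminus\Fix(p)$. Then $g$ moves some extension of $p$. Otherwise (Evr), applied to $g|_p$, would give $g\in\Fix(pq)=\Fix(p)$ for some $q$. Extensions of $p$ are settled and have the same group $\Fix$. Repeating the argument, for each $k<n(p)$ we find an extension $pq$ which is moved by all of $g_v,\dots,g_v^k$, so that $d(pq)>k$. Thus $O_{v,F}$ is infinite if $n(p)=\infty$. If $n(p)$ is finite, we obtain $d(pq)=n(p)$, so $n(p)\in O_{v,F}$. This proves the first assertion. With Theorem~\ref{thm:main}, it shows that under (Evr), condition (Orb) is equivalent to $J=0$.

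It remains to deduce (Evr) from (Orb). Let $g\in G_v$ be a non-identity element which fixes $vE^*$. Every $d(p)$ with $p\in vE^*$ divides the finite index of $\langle g\rangle$, so $O_{v,\emptyset}$ is finite. Take any $x\in Z(v)$. By (Orb), $n(x)$ divides some $d(p)$, so $g\in\Stab(p)\le\Fix(x)$. Hence $g\in\Fix(q)$ for a finite prefix $q$ of $x$.
\end{proof}

\begin{Theorem}\label{thm:simple}
Let $(G,E)$ be a self-similar bundle of cyclic groups on a countable graph, and let $K$ be a field. The following are equivalent.
\begin{enumerate}
\item $C^*_r(\G)$ is simple.
\item $K\G$ is simple.
\item Conditions \textup{(Min)}, \textup{(Cyc)} and \textup{(Orb)} hold.
\end{enumerate}
\end{Theorem}

\begin{proof}
Combine Theorem~\ref{thm:known}, Theorem~\ref{thm:main} and Lemma~\ref{lem:orb}.
\end{proof}

For infinite graphs, simplicity need not imply pure infiniteness. The familiar dichotomy for graph algebras takes the following form, which applies to all KEP-groupoids and their faithful quotients.

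\begin{Proposition}\label{prop:dichotomy}
Suppose that all $G$-orbits in $E^1$ are finite and that $C^*_r(\G)$ is simple. Then $C^*_r(\G)$ is purely infinite if $E$ has a cycle, and stably finite otherwise.
\end{Proposition}

\begin{proof}
Let $c$ be a cycle. The vertices $v$ for which no path in $vE^*$ has its source on $c$ form a proper hereditary saturated set. This set is empty by (Min), so Theorem~\ref{thm:known} gives pure infiniteness.

Suppose there is no cycle. Let $\Lambda$ be a finite $G$-invariant subgraph, so that $\Lambda^*$ is finite, and put $P_v=P_{v,v\Lambda^1}$. For $g\in G_v$ we have $g=gP_v+\sum_{e\in v\Lambda^1}g(e)g|_ee^*$. Iterating this identity shows that the elements $pgq^*$ with $p,q\in\Lambda^*$ have the same span as the elements $pgP_vq^*$ with $p,q\in\Lambda^*$ of source $v$. Also $P_{\src(p)}p^*qP_{\src(q)}$ is $P_{\src(p)}$ if $p=q$, and $0$ otherwise. The closed span is therefore a finite direct sum of matrix algebras over commutative $C^*$-algebras. As an inductive limit of such algebras, $C^*_r(\G)$ is stably finite.
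\end{proof}

\section{The singular ideal of a KEP-groupoid}

Let $(A,B)$ be a Katsura pair and let $E=E_A$. We denote the singular ideals for $(\hat G_B,E_A)$ by $\hat J_K$ and $\hat J$. By Lemma~\ref{lem:fixed},
\begin{equation}\label{eq:nKEP}
n(p)=\begin{cases}d(p)&\text{if $p$ is a zero path,}\\ \infty&\text{otherwise.}\end{cases}
\end{equation}
By \eqref{eq:d}, $d(pq)=d(p)$ when $p$ is a zero path. So all zero paths are settled, and a non-zero path is settled exactly when it has no zero extension.

\begin{Theorem}\label{thm:KEP}
Let $(A,B)$ be any Katsura pair and $K$ any field. The ideals $\hat J_K$ and $\hat J$ are generated by the elements $\Psi_{v,F}(g_v)P_{v,F}$, where $(v,F)$ runs over the admissible pairs satisfying the following conditions.
\begin{itemize}
\item[(T0)] The denominators of $\rho(p)$, for $p\in E^*_{v,F}$, are bounded.
\item[(T1)] The set $U_{v,F}$ contains a non-zero path.
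\item[(T2)] Every path in $E^*_{v,F}$ extends to a zero path.
\end{itemize}
For such a pair, the generator is non-zero and $\Psi_{v,F}=\lcm\{t^{d(p)}-1:p\in E^*_{v,F}\}$. Thus $\hat J_K$ and $\hat J$ are non-zero if and only if such a pair exists. If $A$ is row-finite, it suffices to take $F=\emptyset$.
\end{Theorem}

\begin{proof}
By \eqref{eq:nKEP}, $D_{v,F}$ is finite exactly when (T2) holds and $d$ is bounded on the zero paths in $E^*_{v,F}$. Since $d(p)$ divides $d(pq)$, equation \eqref{eq:d} shows that this is equivalent to (T0) and (T2). In that case $D_{v,F}=O_{v,F}$, which gives the formula for $\Psi_{v,F}$.

If $x\in U_{v,F}$ is a zero path, then $n(x)=d(p)$ for a zero prefix $p\in E^*_{v,F}$, so $n(x)\in D_{v,F}$. If $x$ is a non-zero path, then $n(x)=\infty\notin D_{v,F}$. Now apply Theorem~\ref{thm:main}.
\end{proof}

For finite matrices without zero rows and $F=\emptyset$, condition (T0) says that $(\hat G_B)_v$ acts non-faithfully, and we recover \cite[Thm.~5.7]{AS}.

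\begin{Corollary}\label{cor:KEPsimple}
The algebras $K\G_{(\hat G_B,E_A)}$ and $C^*_r(\G_{(\hat G_B,E_A)})$ are simple if and only if $E_A$ satisfies \textup{(Min)} and \textup{(Cyc)}, and no admissible pair satisfies both \textup{(T0)} and \textup{(T1)}. If $A$ is row-finite with no zero rows, the last condition is equivalent to the following.
\begin{itemize}
\item[(C)] $M_v=\infty$ whenever $v$ is the range of an infinite non-zero path.
\end{itemize}
In that setting, $\mathcal O_{A,B}$ is a Kirchberg algebra if and only if \textup{(Min)}, \textup{(Cyc)} and \textup{(C)} hold and $E_A$ has a cycle.
\end{Corollary}

\begin{proof}
The set $O_{v,F}$ is finite exactly when (T0) holds. In that case, as in the previous proof, $x\in U_{v,F}$ satisfies $n(x)\in O_{v,F}$ exactly when $x$ is a zero path. So the first assertion follows from Theorem~\ref{thm:simple}.

Condition (C) is the case $F=\emptyset$. Suppose that all vertices are regular, that $(v,F)$ satisfies (T0), and that $ey\in U_{v,F}$ is a non-zero path with first edge $e$. Then $(\src(e),\emptyset)$ satisfies (T1). It also satisfies (T0), because $\rho(q)=\rho(eq)/\rho(e)$. So it suffices to test $F=\emptyset$. The last assertion follows from Proposition~\ref{prop:dichotomy}, as $\mathcal O_{A,B}$ is separable and nuclear \cite{Kat}.
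\end{proof}

\section{The singular ideal of a faithful KEP-groupoid}

We now take $G=G_B$ and $E=E_A$. By Lemma~\ref{lem:fixed}, $n(p)=d(p)$ for zero paths, while for non-zero paths
\begin{equation}\label{eq:nfaithful}
n(p)=\lcm\bigl(d(p),\den(\rho(p)/M_{\src(p)})\bigr),
\end{equation}
which is read as $\infty$ if $M_{\src(p)}=\infty$. The number $n(x)$ is the eventual value of $n$ along the prefixes of $x$. So (Orb) is an explicit condition on $A$ and $B$. For the complexity analysis we also want a version of it in terms of primes.

Suppose that $M_v<\infty$. For a prime $\ell$ dividing $M_v$, let $C_\ell\le G_v$ be the subgroup of order $\ell$.

\begin{Definition}
A path $p\in vE^*$ \emph{moves} $\ell$ if $C_\ell\not\le\Stab(p)$, \emph{kills} $\ell$ if $C_\ell\le\Fix(p)$, and \emph{carries} $\ell$ otherwise. It moves, or carries, a set of primes if it does so to every member. A set $S$ of prime divisors of $M_v$ is \emph{blocked at $v$} if no path in $vE^*$ moves $S$.
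\end{Definition}

If $p$ moves or kills $\ell$, then so does every extension of $p$. If $p$ carries $\ell$, then $g\mapsto g|_p$ embeds $C_\ell$ in $G_{\src(p)}$. In that case $M_{\src(p)}$ is finite and divisible by $\ell$, and $pq$ moves, kills or carries $\ell$ according as $q$ does. The empty set is never blocked, and
\begin{equation}\label{eq:shift}
\text{if $S$ is blocked at $\rng(p)$ and $p$ carries $S$, then $S$ is blocked at $\src(p)$.}
\end{equation}

\begin{Theorem}\label{thm:faithful}
Let $(A,B)$ be any Katsura pair and $K$ any field. The singular ideals $J_K$ and $J$ of $(G_B,E_A)$ vanish if and only if \textup{(Orb)} holds.

If $A$ is row-finite with no zero rows, they are non-zero if and only if there are a vertex $v$ with $M_v<\infty$, a set $S$ blocked at $v$, and a path $x\in vE^\omega$ all of whose finite prefixes carry $S$.
\end{Theorem}

\begin{proof}
Faithful actions satisfy (Evr), so the first assertion is contained in Lemma~\ref{lem:orb} and Theorem~\ref{thm:main}. When all vertices are regular, the same two results show that $J\ne0$ exactly when
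\begin{equation}\label{eq:witness}
n(x)\notin O_{v,\emptyset}\quad\text{for some $v$ with $M_v<\infty$ and some $x\in vE^\omega$.}
\end{equation}

Let $v$, $S$ and $x$ be as in the statement. No $C_\ell$ with $\ell\in S$ lies in $\Fix(x)$. If $n(x)$ divided some $d(p)$ with $p\in vE^*$, then $\Stab(p)\le\Fix(x)$, and $p$ would move $S$. Hence \eqref{eq:witness} holds.

Conversely, assume \eqref{eq:witness}. As $G_v$ is finite, we can write $x=py$ so that neither $\Stab$ nor $\Fix$ changes along the prefixes of $x$ which extend $p$. Let $w=\src(p)$, and let $H\le G_w$ be the image of $\Stab(p)$ under $g\mapsto g|_p$.

For every $q\in wE^*$, the group $H\cap\Stab(q)$ is nontrivial. Otherwise $\Stab(pq)=\Fix(p)=\Fix(x)$, and so $n(x)=d(pq)$, contrary to \eqref{eq:witness}. In particular $H$ is a nontrivial finite group, so $M_w<\infty$, and the set $S$ of prime divisors of $|H|$ is blocked at $w$.

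Now let $q$ be a finite prefix of $y$. From $\Stab(pq)=\Stab(p)$ we get $H\le\Stab(q)$. From $\Fix(pq)=\Fix(p)$ we get that $H\cap\Fix(q)$ is trivial. Thus $q$ carries $S$, and $w$, $S$, $y$ are as required.
\end{proof}

The subgroup $H$ plays the role of the stable subgroups without free orbits in \cite[Thm.~6.14]{AS}. By Theorem~\ref{thm:known}, the algebras of $(G_B,E_A)$ are simple exactly when $E_A$ satisfies (Min) and (Cyc) and the singular ideal vanishes.

\section{Complexity analysis}

In this section the input is a Katsura pair of $N\times N$ matrices such that $A$ has no zero rows. Entries are written in binary unless stated otherwise. By Theorems~\ref{thm:main} and~\ref{thm:simple}, the answers do not depend on the field, or on whether we ask about the Steinberg algebra or the $C^*$-algebra. We refer to \cite{AB} for the complexity classes used.

The quantities $\rho(p)$, $d(p)$ and $n(p)$ depend only on the vertex sequence of $p$, so we encode paths by these sequences. For the present graphs, (Min) and (Cyc) together say that all cycles lie in one strongly connected component, and that this component is not a single simple cycle (see \cite[Cor.~5.8]{AS}). This is a question of reachability. We write $R(v)$ for the set of sources of the non-zero paths in $vE_A^*$, and $\nu_\ell$ for the $\ell$-adic valuation.

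\subsection{KEP-groupoids}

We compute $M_v$ by running the Bellman--Ford recursion for all primes at once. This avoids both the enumeration of paths and the factorization of entries.

\begin{algorithm}
\caption{Computing $M_v$}\label{alg:order}
\begin{algorithmic}
\State $M_u^{(0)}\gets1$ for all vertices $u$
\For{$k=0,\dots,N-1$}
\State $M_u^{(k+1)}\gets\lcm\bigl\{\den\bigl(B_{u,w}/(A_{u,w}M_w^{(k)})\bigr):B_{u,w}\ne0\bigr\}$ for all $u$ \Comment{$\lcm\emptyset=1$}
\EndFor
\If{$M_u^{(N)}=M_u^{(N-1)}$ for all $u\in R(v)$} \textbf{return} $M_v^{(N)}$
\Else\ \textbf{return} $\infty$
\EndIf
\end{algorithmic}
\end{algorithm}

\begin{Proposition}\label{prop:order}
Algorithm~\ref{alg:order} returns $M_v$ and runs in polynomial time.
\end{Proposition}

\begin{proof}
Continue the recursion for all $k$. By induction, for every prime $\ell$,
\[
\nu_\ell(M_u^{(k)})=\max\{-\nu_\ell(\rho(p)):p\in uE_A^*\text{ is a non-zero path},\ |p|\le k\}.
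\]
Hence $M_u$ is the least common multiple of the $M_u^{(k)}$. Also $M_u^{(k)}$ divides the $k$th power of the product of the non-zero entries of $A$. So the algorithm performs polynomially many arithmetic operations on numbers of polynomial length.

The values of the recursion on $R(v)$ depend only on the previous values on $R(v)$. If the final test succeeds, they are therefore constant from step $N-1$ on, and the output is correct.

If the test fails at $u$, there are a prime $\ell$ and a non-zero path $p\in uE_A^*$ of length $N$ such that $\nu_\ell(\rho(p))$ is smaller than for any shorter non-zero path in $uE_A^*$. The path $p$ contains a cycle $c$, and deleting $c$ shows that $\nu_\ell(\rho(c))<0$. Since $\rng(c)\in R(v)$, repeating $c$ gives unbounded denominators, so $M_v=\infty$.
\end{proof}

\begin{Theorem}\label{thm:P}
It is decidable in polynomial time whether $\mathcal O_{A,B}$ is simple, and whether its singular ideal vanishes. If the entries are written in unary, both problems are in $\mathrm{NL}$, and simplicity is $\mathrm{NL}$-complete.
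\end{Theorem}

\begin{proof}
We apply Theorem~\ref{thm:KEP} and Corollary~\ref{cor:KEPsimple} with $F=\emptyset$. Condition (T0) says that $M_v<\infty$, which is decided by Proposition~\ref{prop:order}. Condition (T1) says that some vertex of $R(v)$ lies on a non-zero cycle. Condition (T2) says that $uE_A^*$ contains a zero path for each $u\in R(v)$. The last two are reachability questions, so the first assertion follows.

By the previous proof, $M_v=\infty$ exactly when there are a prime $\ell$ and a non-zero cycle $c$ of length at most $N$, based in $R(v)$, with $\nu_\ell(\rho(c))<0$. Such a prime divides an entry of $A$. For unary input we can guess $\ell$, and then guess $c$ one vertex at a time while keeping the sum of the valuations in logarithmic space. Our criteria are built from this test and from reachability, using Boolean operations and quantifiers over vertices. As $\mathrm{NL}$ is closed under complement, they are in $\mathrm{NL}$.

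For hardness, take a directed graph with adjacency matrix $X$, and put $A=X+2I$ and $B=0$. Conditions (Cyc) and (C) hold, and (Min) holds exactly when the graph is strongly connected. Strong connectivity is $\mathrm{NL}$-complete.
\end{proof}

We do not know whether these problems remain in $\mathrm{NL}$ for binary input.

\subsection{Faithful KEP-groupoids}

Recall that $\Pi_2^p$ is the class of problems of the form ``for all $a$ there exists $b$ such that $Q(a,b)$'', where $a$ and $b$ have polynomial length and $Q$ is decidable in polynomial time.

\begin{Proposition}\label{prop:upper}
Deciding whether the singular ideal of $(G_B,E_A)$ vanishes is in $\Pi_2^p$.
\end{Proposition}

\begin{proof}
Let $c$ be a cycle based at a vertex $v$ with $M_v<\infty$, and let $S(c)$ be the set of primes it carries. Every infinite path contains a cycle of length at most $N$, and enlarging a blocked set leaves it blocked. By Theorem~\ref{thm:faithful} and \eqref{eq:shift}, $J\ne0$ therefore implies that $S(c)$ is blocked at $\rng(c)$ for some such $c$ with $|c|\le N$. The converse follows by taking $x=ccc\ldots$. So $J=0$ if and only if
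\begin{quote}
for every $v$ with $M_v<\infty$ and every cycle $c$ at $v$ with $|c|\le N$, there is a path $p\in vE_A^*$ which moves $S(c)$.
\end{quote}

We first bound the length of $p$. Take $p$ shortest. No prefix of $p$ kills a member of $S(c)$. For a prefix $q$, let $T(q)\subseteq S(c)$ be the set of primes which $q$ carries. These sets decrease along $p$. If two different prefixes had the same source and the same set $T$, deleting the segment between them would give a shorter path moving $S(c)$. Hence
\[
|p|<N(|S(c)|+1)\le N(\log_2M_v+1),
\]
which is polynomial in the input size by Proposition~\ref{prop:order}.

It remains to test whether $p$ moves $S(c)$. The set $S(c)$ consists of the primes which divide $|\Stab(c)|=M_v/d(c)$ but not $|\Fix(c)|=M_v/n(c)$. The path $p$ moves those prime divisors of $M_v$ which do not divide $M_v/d(p)$. So $p$ moves $S(c)$ if and only if
\[
\gcd\bigl(M_v/d(c),\,M_v/d(p)\bigr)\ \text{ divides }\ \bigl(M_v/n(c)\bigr)^{\lceil\log_2M_v\rceil}.
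\]
By \eqref{eq:d}, \eqref{eq:nfaithful} and Proposition~\ref{prop:order}, this can be checked in polynomial time.
\end{proof}

\begin{Theorem}\label{thm:Pi2}
For faithful KEP-groupoids, deciding whether the singular ideal vanishes and deciding whether the associated algebras are simple are both $\Pi_2^p$-complete. This remains true if $A$ is irreducible, $B$ is non-negative, and the entries are written in unary.
\end{Theorem}

\begin{proof}
Membership follows from Proposition~\ref{prop:upper}, since (Min) and (Cyc) are decidable in polynomial time. For hardness we reduce from the $\Pi_2^p$-complete problem \cite{St} of deciding the truth of
\begin{equation}\label{eq:qbf}
\forall X_1\ldots X_r\ \exists Y_1\ldots Y_s\quad \Gamma_1\wedge\dots\wedge \Gamma_m,
\end{equation}
where each $\Gamma_j$ is a disjunction of literals and $r,s,m\ge1$. Let $\ell_0,\dots,\ell_m$ be the first $m+1$ primes, and let $L$ be their product.

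\emph{The matrices.} An \emph{arc} from $u$ to $w$ labelled $(a,b)$ means that $A_{u,w}=a$ and $B_{u,w}=b$. All other entries are zero. A \emph{track} is a chain of arcs whose interior vertices are new. Every track begins with two arcs labelled $(1,1)$, so that no two arcs join the same ordered pair of vertices; we list only the remaining labels. Take vertices $u_0,\dots,u_{r-1}$ and $w_1,\dots,w_s$, put $u_r=w_0=u_0$, and add the following tracks.
\begin{enumerate}
\item For each literal $X_i$ or $\neg X_i$, a track from $u_{i-1}$ to $u_i$, with one arc $(1,\ell_j)$ for each clause $\Gamma_j$ containing the literal.
\item For each literal $Y_i$ or $\neg Y_i$, a track from $w_{i-1}$ to $w_i$, with two consecutive arcs $(\ell_j,1),(1,\ell_j)$ for each clause $\Gamma_j$ containing the literal.
\item Two \emph{exits}, which are tracks from $w_s$ to $u_0$. The first has labels $(\ell_0,1),(1,0)$. The second has labels $(\ell_1,1),\dots,(\ell_m,1),(1,0)$.
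\end{enumerate}
The entries are at most $\ell_m=O(m\log m)$, so the pair can be written in unary in polynomial time. The graph is strongly connected and is not a single cycle. Thus its algebras are simple exactly when $J=0$. We show that $J=0$ exactly when \eqref{eq:qbf} is true.

\emph{Laps.} Call a cycle at $u_0$ a \emph{lap} if it does not visit $u_0$ in between. Every path in $u_0E_A^*$ is a prefix of a product of laps, and every infinite path visits $u_0$. Up to the choice of parallel edges, the laps are of two kinds.

There is an \emph{$X$-lap} for each assignment $\alpha$ to the $X_i$. All its prefixes have integral $\rho$, and $\ell_j$ divides the value of $\rho$ on the whole lap exactly when $j\ge1$ and $\alpha$ makes a literal of $\Gamma_j$ true. We then say that $\alpha$ satisfies $\Gamma_j$.

There is a \emph{$Y$-lap} for each assignment $\beta$ to the $Y_i$ and each exit. It is a zero path. By \eqref{eq:d}, its orbit size is
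\[
\ell_0\prod_{\beta\text{ satisfies }\Gamma_j}\ell_j\quad\text{for the first exit,}\qquad \ell_1\cdots\ell_m\quad\text{for the second.}
\]

The value of $\rho$ on a lap is an integer, and its denominator on a prefix of a lap divides $L$. Considering both exits, we get $M_{u_0}=L$. As $L$ is squarefree, a path $p\in u_0E_A^*$ moves $\ell_j$ exactly when $\ell_j$ divides $d(p)$. By Lemma~\ref{lem:fixed}, the $X$-lap of $\alpha$ carries
\[
S_\alpha=\{\ell_0\}\cup\{\ell_j:1\le j\le m,\ \alpha\text{ does not satisfy }\Gamma_j\}
\]
and kills the other primes. A $Y$-lap moves the primes dividing its orbit size and kills the others.

\emph{Correctness.} Suppose that \eqref{eq:qbf} is false, and let $\alpha$ be an assignment for which no $\beta$ satisfies the remaining clauses. The infinite repetition of the $X$-lap of $\alpha$ carries $S_\alpha$. We claim that $S_\alpha$ is blocked at $u_0$. Otherwise some product of laps moves $S_\alpha$. Since $X$-laps move nothing, this product contains a $Y$-lap, and the $X$-laps before the first $Y$-lap carry $S_\alpha$. That $Y$-lap carries nothing, so it moves all of $S_\alpha$. As $\ell_0\in S_\alpha$, it uses the first exit. Its assignment $\beta$ then satisfies every clause which $\alpha$ does not, a contradiction. Hence $J\neq0$ by Theorem~\ref{thm:faithful}.

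Conversely, suppose that $J\ne0$. By Theorem~\ref{thm:faithful} and \eqref{eq:shift}, there is a set $S$ which is blocked at $u_0$ and carried by the prefixes of a path in $u_0E_A^\omega$. Since $S\neq\emptyset$, the first lap of this path is the $X$-lap of some $\alpha$, and $S\subseteq S_\alpha$. If some $\beta$ satisfied all the clauses which $\alpha$ does not, then the $Y$-lap of $\beta$ through the first exit would move $S$. So there is no such $\beta$, and \eqref{eq:qbf} is false.
\end{proof}

\begin{Remark}
The reduction needs many primes. If the entries of $A$ are bounded by a constant, then only boundedly many sets $S$ occur. Whether a cycle at $v$ carries $S$ is a reachability question in the subgraph of edges which carry $S$. Whether $S$ is blocked is a reachability question on the pairs consisting of a vertex and the subset of $S$ still carried. Both problems of Theorem~\ref{thm:Pi2} are then decidable in polynomial time.
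\end{Remark}

\section{Examples}

We specify Katsura pairs by labelled arcs, as in the proof of Theorem~\ref{thm:Pi2}. All the graphs below are strongly connected and satisfy (Cyc). The first example shows that, for infinite matrices, the criteria cannot be phrased in terms of cycles or free orbits.

\begin{Example}
Let $(a_i)$ be a sequence of positive integers, and take vertices $w,v_1,v_2,\dots$. For each $i$, add an arc from $v_i$ to $v_{i+1}$ labelled $(1,1)$ and an arc from $v_i$ to $w$ labelled $(a_i,1)$. Add an arc from $w$ to $v_1$ labelled $(1,0)$. The matrices are row-finite, and every cycle is a zero path.

The infinite non-zero paths are those with vertex sequence $v_i,v_{i+1},\dots$, and $M_{v_i}=\lcm\{a_j:j\ge i\}$. By Corollary~\ref{cor:KEPsimple}, $\mathcal O_{A,B}$ is a Kirchberg algebra when $(a_i)$ is unbounded. In that case $(\hat G_B)_{v_i}$ acts faithfully, although all its orbits on $v_iE_A^\omega$ are finite.

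If $(a_i)$ is bounded, then $\hat J\ne0$ by Theorem~\ref{thm:KEP}. For instance, if all $a_i=2$, then $\hat J$ is generated by the elements $g_{v_i}^2-v_i$.
\end{Example}

The next example shows that pairs with $F\ne\emptyset$ are needed at infinite receivers.

\begin{Example}
Take vertices $v,w_1,w_2,\dots$ and an arc from $v$ to itself labelled $(2,1)$. For each $i$, add an arc from $v$ to $w_i$ labelled $(1,1)$ and an arc from $w_i$ to $v$ labelled $(1,0)$. The pair $(v,\emptyset)$ fails (T0), and each $(w_i,\emptyset)$ fails (T1).

Let $F$ consist of the two loops at $v$. Then $(v,F)$ satisfies (T0) and (T2). It also satisfies (T1), because the path $v$ of length $0$ lies in $U_{v,F}$. So $(g_v-v)P_{v,F}$ is a non-zero singular element. It is non-zero only at the two germs $[g_v,v]$ and $[v,v]$.
\end{Example}

Finally, the paths in Proposition~\ref{prop:upper} cannot be assumed to be simple.

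\begin{Example}\label{ex:nonsimple}
Let
\[
A=\begin{pmatrix}1&3&2\\1&0&0\\1&0&0\end{pmatrix},\qquad
B=\begin{pmatrix}1&1&1\\3&0&0\\2&0&0\end{pmatrix}.
\]
Every cycle has $\rho=1$, and $(M_1,M_2,M_3)=(6,2,3)$. The simple paths with range $1$ have orbit sizes $1$, $3$ and $2$. However, on a path with vertex sequence $1,2,1,3$, the non-empty prefixes have $\rho$ equal to $\frac13$, $1$ and $\frac12$, so the orbit has size $6$. The groups at the vertices $2$ and $3$ have prime order and act faithfully, so they also have free orbits. Hence $O_{v,\emptyset}$ contains every divisor of $M_v$, for each $v$. By Theorem~\ref{thm:main} and Lemma~\ref{lem:orb}, $J=0$, and the algebras of $(G_B,E_A)$ are simple.

Thus $(G_B)_1$ has a free orbit, but none on simple paths, contrary to \cite[Prop.~6.18 and Cor.~6.19]{AS}. The loop at $1$ is fixed by $(G_B)_1$ and its section map is the identity, so Algorithm~5 of \cite{AS} would report a non-zero singular ideal on this input. This does not affect the characterization in \cite[Thm.~6.14]{AS}. The polynomial-space bound stated there also remains true, by Proposition~\ref{prop:upper}.
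\end{Example}

\end{document}
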